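\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\zz}{\mathbb{Z}_2}
\newcommand{\sg}{\sqrt{\gamma}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cH}{{\cal H}}
\newcommand{\bE}{\bar E}
\newcommand{\bB}{\bar B}
\newcommand{\bJ}{\bar J}
\newcommand{\bP}{\bar P}
\newcommand{\tB}{\tilde B}
\newcommand{\tE}{\tilde E}
\newcommand{\av}[1]{\big\langle #1 \big\rangle}

\title{Magnetotransport of disordered Weyl semimetals with chiral and $\mathbb{Z}_2$ anomalies at arbitrary magnetic field and charge density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We calculate the DC conductivity matrix of holographic Weyl semimetals with chiral and $\zz$ anomalies, in which the relaxation of momentum and of the anomalous charges is a part of the bulk dynamics. The backreaction is kept in full. The magnetic fields, the charge densities and the periodic disorder may have any strength. The conductivity is determined by a well-posed hydrodynamic problem on the horizon, and its anomalous part is found in closed form. This part depends on the disorder only through the horizon average of the mass matrix of the bulk vector fields. As a consequence, for a bulk mass not exceeding $m$, the longitudinal conductivity is at least $4\pi C^2B^2/(m^2s)$, where $C$ is the anomaly coefficient and $s$ the entropy density. In the probe limit the longitudinal magnetoresistance is shown to be negative for every disorder profile and every field. Explicit conductivities are given for homogeneous charged black branes and for strong magnetic fields.
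}

\keywords{Gauge-gravity correspondence, Holography and condensed matter physics (AdS/CMT), Black Holes}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}

Chiral fermions link the physics of the quark-gluon plasma with that of crystalline solids. In Dirac and Weyl semimetals the chiral anomaly \cite{adler,bj} converts parallel electric and magnetic fields into an imbalance between the nodes of the spectrum, and the imbalance drives a current along the magnetic field. The resulting negative magnetoresistance was predicted in \cite{nn,ss} and has been reported in Na$_3$Bi and ZrTe$_5$ \cite{xiong,li}. Materials like Na$_3$Bi possess a pair of Dirac points which also carry a $\zz$ topological charge. Burkov and Kim \cite{bk} showed that this charge has an anomaly of its own, which affects the magnetotransport.

For strongly interacting systems the longitudinal magnetoconductivity was found by Landsteiner, Liu and Sun \cite{lls}, both in hydrodynamics and in the probe limit of a holographic model. Rogatko and Wysoki\'nski \cite{rw} extended the two calculations to systems with chiral and $\zz$ anomalies. Their hydrodynamic conductivity matrix holds for weak magnetic fields and contains phenomenological relaxation times. Their holographic model is homogeneous, neglects the backreaction and has no relaxation, so that its DC conductivity is infinite.

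It has since been understood that the phenomenological treatment is delicate. Independent relaxation times generally violate the Onsager relations \cite{abbasi,amoretti2}, and the terms quadratic in the magnetic field are frame dependent in first order hydrodynamics \cite{amoretti1}. The second difficulty is avoided if the magnetic field is counted as of zeroth order in derivatives, as in \cite{ammon}.

In holography an anomalous charge can be relaxed dynamically, by giving a mass to the corresponding bulk gauge field \cite{jlm}. Jimenez-Alba, Landsteiner, Liu and Sun \cite{jlls} expressed the DC magnetoconductivity of such a model by the value of the mass at the horizon, in the probe limit. Sun and Yang \cite{sy} included the backreaction at zero density and found a linear growth at strong fields. Recent studies concern the gradient resummation at strong fields \cite{lt} and the D3/D7 system \cite{nt}. A holographic semimetal with both anomalies was constructed in \cite{jlsz}. All these works use homogeneous backgrounds.

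Disorder was taken into account by Lucas, Davison and Sachdev \cite{lds}. In their hydrodynamic theory the conductivity is the sum of a Drude term and an anomalous term, the latter involving the inverse of a relaxation matrix. This was derived for perturbatively weak disorder, magnetic field and intervalley scattering. On the other hand, for theories without the chiral anomaly, Donos, Gauntlett and collaborators reduced the DC conductivity of an arbitrary holographic lattice to Stokes equations on the horizon \cite{dg,bdg}, also in a magnetic field \cite{dggm,dgglm}. Estimates of the dissipated power \cite{lucas} then led to a disorder independent bound on the conductivity in two spatial dimensions \cite{glss}.

The main objective of our work is to remove the restrictions on the magnetic field, the density, the backreaction and the disorder at the same time. We extend the horizon method of \cite{dg,bdg,dggm} to any number of anomalous, relaxing charges. Although the horizon equations cannot in general be solved explicitly, the mode responsible for the anomalous conductivity decouples from them exactly. This gives our main result,
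\be \label{main}
\sigma^{ij}_{ab}= C_{Iac}\bB^{c\,i}\,(\Gamma^{-1})^{IJ}\,C_{Jbd}\bB^{d\,j}
+C_{Iab}\,\ep^{ijk}\av{W^I_k}+\hat\sigma^{ij}_{ab},
\qquad \Gamma_{IJ}=\av{\sg\,M_{IJ}} .
\ee
Here $a,b$ label the conserved charges and $I,J$ the relaxing ones, $C_{Iab}$ are the anomaly coefficients, $\bB^a$ the applied magnetic fields, and $M_{IJ}$ is the mass matrix of the bulk vector fields $W^I$. The brackets denote averages over the horizon, whose metric is $\ga_{ij}$. The remainder $\hat\sigma$ has a non-negative symmetric part and stays finite when the relaxation is switched off. The first term is therefore a lower bound on the dissipative conductivity, valid for any disorder, and it is also the entire singular part at slow relaxation. To our knowledge neither statement was available outside the homogeneous or perturbative regimes described above.

The paper is organized as follows. In section \ref{sec:hydro} we introduce the model and derive the hydrodynamic equations on the horizon. Section \ref{sec:transport} is devoted to their solution, to the formula (\ref{main}) and the bounds which follow from it, and to the comparison with \cite{rw}. In section \ref{sec:limits} we examine the probe limit, homogeneous charged black branes and strong magnetic fields. Section \ref{sec:summary} contains the conclusions.

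\section{Hydrodynamics of the horizon}
\label{sec:hydro}

\subsection{Holographic model with chiral and $\zz$ anomalies}
\label{sec:model}

We consider massless gauge fields $A^a$, dual to the conserved currents, and massive vector fields $W^I$, dual to the currents which relax. The indices $\La,\Si,\Pi$ run over both sets, and $F^a=dA^a$, $F^I=dW^I$. In the units $16\pi G=1$ the action reads
\begin{align} \label{action}
S=&\int d^5x\sqrt{-g}\Big(R-{\cal V}-\frac12G_{\alpha\beta}\,\p_\mu\phi^\alpha\p^\mu\phi^\beta
-\frac14Z_{\La\Si}F^\La_{\mu\nu}F^{\Si\,\mu\nu}-\frac12M_{IJ}W^I_\mu W^{J\mu}\Big)\nonumber\\
&+\frac1{24}\int d^5x\,\ep^{\mu\nu\rho\sigma\tau}W^I_\mu\Big(3C_{Iab}F^a_{\nu\rho}F^b_{\sigma\tau}
+3C_{IJa}F^J_{\nu\rho}F^a_{\sigma\tau}+C_{IJK}F^J_{\nu\rho}F^K_{\sigma\tau}\Big),
\end{align}
where $\ep^{txyzr}=1$ is the Levi-Civita symbol. The potential ${\cal V}$ and the symmetric matrices $G>0$, $Z>0$, $M\ge0$ are arbitrary smooth functions of the neutral scalars $\phi^\alpha$. The constant tensor $C_{\La\Si\Pi}$ is totally symmetric, and $C_{abc}=0$ because the conserved currents are free of anomalies.

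A constant $M$ corresponds to the St\"uckelberg model of \cite{jlm}. An axial field $A_5$ coupled to a charged scalar $\Phi=\phi\, e^{iq\vartheta}$, as in \cite{jlls,sy}, corresponds to $W=A_5-d\vartheta$ and $M=2q^2\phi^2$. With the convention $M_{aJ}=0$, the vector fields obey
\be \label{eom}
\p_\nu\big(\sqrt{-g}\,Z_{\La\Si}F^{\Si\,\nu\mu}\big)-\sqrt{-g}\,M_{\La J}W^{J\mu}
+\frac18C_{\La\Si\Pi}\,\ep^{\mu\nu\rho\sigma\tau}F^\Si_{\nu\rho}F^\Pi_{\sigma\tau}=0 .
\ee

For the semimetal with $\zz$ charge one takes two fields of each kind. The massless ones are the Maxwell field, $a=1$, with components $E,B$, and the auxiliary field, $a=2$, with components $\tE,\tB$. The massive ones are dual to the chiral current, $I=5$, and to the $\zz$ current, $I=Z$. The choice
\be \label{z2}
C_{511}=C_1,\qquad C_{522}=C_2,\qquad C_{Z12}=C_3
\ee
produces the anomalies $C_1E\cdot B+C_2\tE\cdot\tB$ and $C_3(\tE\cdot B+E\cdot\tB)$. These are the sources used in \cite{rw}, with $C_4=C_3$. In that work the anomalous currents were dual to the same two bulk fields which carry the magnetic fluxes. A smooth massive field cannot carry a net flux, so in order to relax these currents we give them separate bulk fields, as in \cite{jlsz}.

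The background is any smooth, stationary black brane solution with the following properties.
\begin{itemize}
\item[(i)] The fields $g$, $F^a$, $W^I$ and $\phi^\alpha$ are periodic in the spatial coordinates $x^i$, $i=1,2,3$. The scalars may be periodic up to shifts which are symmetries of the action. There is one Killing horizon, generated by $\p_t$, of temperature $T>0$. Its cross section is a torus, the period cell, with metric $\ga_{ij}$.
\item[(ii)] The anomalous charges relax, in the sense that $\Gamma_{IJ}=\av{\sg M_{IJ}}$ is positive definite on the horizon. Here $\av{\dots}$ is the average over the cell with the measure $d^3x$.
\item[(iii)] Momentum relaxes, in the sense that no non-zero Killing vector of $\ga_{ij}$ leaves all the scalars invariant on the horizon.
\end{itemize}
The size of the cell and the amplitude of the inhomogeneity are not restricted, and this is what we mean by arbitrary disorder. The entropy density is $s=4\pi\av{\sg}$.

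As in \cite{dg,dggm}, the DC response is defined by a linear perturbation for which $\delta g$, $\delta F^a$, $\delta W^I$ and $\delta\phi^\alpha$ are periodic, independent of time and smooth on the future horizon. No thermal gradient is applied. As is usual in this method, we assume that such a steady state exists and show that its current is fixed by the horizon.

\subsection{Hydrodynamic equations on the horizon}

Let $t$ be the ingoing time. In the background we place the horizon at $r=0$, with $g^{rr}=4\pi Tr+O(r^2)$ and $g^{ri}=O(r)$. To the linear order the surface $r=-\delta g^{rr}/4\pi T$ is null in the perturbed metric. By a periodic, time independent change of coordinates we move it back to $r=0$ and make $\p_r$ null and orthogonal to its cross sections. The metric at $r=0$ then takes the form
\be \label{metric}
ds^2=2\,dt\,dr+\ga_{ij}(dx^i-v^idt)(dx^j-v^jdt).
\ee
The null generator is $\ell=\p_t+v^i\p_i$, and $v^i$ vanishes in the background. One has $\sqrt{-g}=\sg$ and $g^{-1}=\ell\otimes\p_r+\p_r\otimes\ell+\ga^{ij}\p_i\otimes\p_j$.

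On the horizon we define $E^\La_i=F^\La_{it}$ and $B^{\La\,i}=\frac12\ep^{ijk}F^\La_{jk}$. Since nothing depends on $t$, the Bianchi identities give
\be \label{bianchi}
E^\La_i=\bE^\La_i-\p_iw^\La,\qquad \p_iB^{\La\,i}=0,\qquad \av{B^\La}=\bB^\La ,
\ee
with periodic potentials $w^\La$. They also show that the constants $\bE^a$ and $\bB^a$ do not depend on the radius at which the averages are taken, so these are the applied fields of the boundary theory. For the massive fields $w^I=-W^I_t$ and $\bE^I=\bB^I=0$. An integration by parts yields the identity
\be \label{top}
\av{E^\La\cdot B^\Si}=\bE^\La\cdot\bB^\Si .
\ee
We shall also need the quantities measured along the generator,
\be \label{defs}
\begin{aligned}
e^\La_i&=F^\La_{i\mu}\ell^\mu=E^\La_i+F^\La_{ij}v^j,\qquad & \mu^I&=-W^I_\nu\ell^\nu=w^I-v^iW^I_i,\\
j^i_\La&=\sg\,Z_{\La\Si}\ga^{ij}e^\Si_j, & \rho_\La&=\sg\,Z_{\La\Si}F^{\Si\,tr}.
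\end{aligned}
\ee
The form of the inverse metric implies $\sqrt{-g}Z_{\La\Si}F^{\Si\,ir}=j^i_\La+\rho_\La v^i$ and $W^{Ir}=-\mu^I$.

Every null hypersurface obeys the Raychaudhuri and Damour equations \cite{damour,gj},
\begin{align}
\ell(\theta)-\kappa\theta+\Theta_{ij}\Theta^{ij}&=-R_{\mu\nu}\ell^\mu\ell^\nu, \label{ray}\\
({\cal L}_\ell+\theta)\Omega_i-\p_i(\kappa+\theta)+\na^j\Theta_{ij}&=R_{i\nu}\ell^\nu. \label{dam}
\end{align}
These are the contracted Codazzi equations, written in a form independent of the dimension. The surface gravity $\kappa$ and the one-form $\Omega_i$ are defined by $\ell^\nu\na_\nu\ell=\kappa\ell$ and $\na_i\ell=\Theta_i{}^j\p_j+\Omega_i\ell$, and $\theta=\Theta^i{}_i$. For the metric (\ref{metric}) one finds $\Theta_{ij}=\na_{(i}v_{j)}$, where $\na_i$ acting on horizon tensors is the connection of $\ga_{ij}$. The Chern-Simons terms do not contribute to the Einstein equations, which give
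\begin{align}
2R_{\mu\nu}\ell^\mu\ell^\nu&=G_{\alpha\beta}(v\cdot\p\phi^\alpha)(v\cdot\p\phi^\beta)+Z_{\La\Si}\ga^{ij}e^\La_ie^\Si_j+M_{IJ}\mu^I\mu^J, \label{rll}\\
2R_{i\nu}\ell^\nu&=G_{\alpha\beta}\,\p_i\phi^\alpha\,(v\cdot\p\phi^\beta)-\frac1{\sg}\big(\rho_\La e^\La_i+F^\La_{ij}j^j_\La\big)-M_{IJ}\mu^IW^J_i. \label{rli}
\end{align}

In the background $\Theta_{ij}=0$, so (\ref{ray}) and (\ref{rll}) force $E^\La=0$ and $M_{IJ}w^J=0$. Thus $w^I$ is constant, and it vanishes by (ii). It follows that $v,E,e,j,w^I$ and $\mu$ are all of the first order, and we choose $w^a$ to be so as well. Their coefficients can be evaluated in the background.

The linearized equation (\ref{ray}) is $\ell(\theta)=\kappa\theta$ with a time independent $\theta$ and $\kappa=2\pi T$. Hence
\be \label{inc}
\na_iv^i=0 .
\ee
In (\ref{dam}) we write ${\cal L}_\ell\Omega={\cal L}_v\Omega=\iota_vd\Omega+d(v\cdot\Omega)$, and set $N_{ij}=2(\p_i\Omega_j-\p_j\Omega_i)$ and $p=2\delta\kappa-2v\cdot\Omega$. By virtue of (\ref{rli}) we obtain
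\be \label{stokes}
-2\na^j\na_{(i}v_{j)}+G_{\alpha\beta}\p_i\phi^\alpha(v\cdot\p\phi^\beta)+N_{ij}v^j+\p_ip
=\frac1{\sg}\big(\rho_\La e^\La_i+F^\La_{ij}j^j_\La\big)+M_{IJ}\mu^IW^J_i .
\ee
Finally, the $r$-component of (\ref{eom}) contains no radial derivatives of the field strengths. At $r=0$ it reads
\be \label{charge}
\p_i\big(j^i_\La+\rho_\La v^i\big)=C_{\La\Si\Pi}\,E^\Si\cdot B^\Pi-\sg\,M_{\La J}\mu^J .
\ee

The relations (\ref{inc})-(\ref{charge}) form a closed linear system for $v$, $w^\La$ and $p$. For a single massless field they reduce to the equations of \cite{dggm}. The new terms are the anomaly and the relaxation in (\ref{charge}), and the force $M_{IJ}\mu^IW^J_i$ in (\ref{stokes}).

The derivation of (\ref{charge}) did not use $C_{abc}=0$. If these coefficients are kept, as in the holographic model of \cite{rw}, the average of (\ref{charge}) requires $C_{abc}\bE^b\cdot\bB^c=0$. For other electric fields there is then no steady state, however strong the disorder.

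\subsection{Currents of the boundary theory}

For the massless fields (\ref{eom}) can be written as $\p_\nu K_a^{\nu\mu}=0$, where
\be \label{K}
K_a^{\nu\mu}=\sqrt{-g}\,Z_{a\Si}F^{\Si\,\nu\mu}+\frac14\ep^{\mu\nu\rho\sigma\tau}W^I_\rho\big(2C_{aIb}F^b_{\sigma\tau}+C_{aIJ}F^J_{\sigma\tau}\big).
\ee
The component $K_a^{\nu r}$ is the momentum conjugate to $A^a_\nu$ in (\ref{action}), so its boundary value is the conserved current. Counterterms built from $F^a$ add to it only total derivatives, which have zero average. By periodicity and stationarity, the mean current $\bJ^i_a=\av{K_a^{ir}}$ and the mean charge density $n_a=\av{K_a^{tr}}$ are independent of $r$. On the horizon
\be
K_a^{ir}=j^i_a+\rho_av^i+C_{aIb}\big(w^IB^b-W^I\times E^b\big)^i+\frac12C_{aIJ}\big(w^IB^J-W^I\times E^J\big)^i .
\ee
Because $B^I={\rm curl}\,W^I$, one has $\av{W^I\times\na w^\La}=\av{w^\La B^I}$. We thus arrive at
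\be \label{current}
\bJ_a=\av{j_a+\rho_av+C_{a\La\Si}\,w^\La B^\Si}+C_{Iab}\,\bE^b\times\av{W^I}.
\ee
The conductivity matrix is defined by $\bJ^i_a=\sigma^{ij}_{ab}\bE^b_j$.

\section{Magnetotransport of the inhomogeneous holographic system}
\label{sec:transport}

\subsection{Solution of the horizon equations}

Let $X=(\bE^a,w^\La,v)$ be any triple consisting of constant electric fields, periodic potentials and a divergence free velocity, with $w^\La$ and $v$ in the Sobolev space $H^1$. Constant shifts of $w^a$ are factored out. The fields $E,e,\mu$ are built from $X$ by (\ref{bianchi}) and (\ref{defs}). A triple with $\bE^a=0$ will be called a test field and denoted by $Y$. We introduce two bilinear forms,
\begin{align}
\cD(X,X')=\Big\langle\sg\,\Big(&2\na_{(i}v_{j)}\na^{(i}v'^{j)}+G_{\alpha\beta}(v\cdot\p\phi^\alpha)(v'\cdot\p\phi^\beta)\nonumber\\
&+Z_{\La\Si}\ga^{ij}e^\La_ie'^\Si_j+M_{IJ}\mu^I\mu'^J\Big)\Big\rangle, \label{D}\\
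\cH(X,X')=\Big\langle\rho_\La\big(E^\La&\cdot v'-E'^\La\cdot v\big)+\big(\rho_\La F^\La_{ij}-\sg N_{ij}\big)v'^iv^j\nonumber\\
&+C_{\La\Si\Pi}\big(w'^\La E^\Si-w^\La\bE'^\Si\big)\cdot B^\Pi\Big\rangle. \label{H}
\end{align}
The first form is symmetric and non-negative. The second is antisymmetric, since
\be
\cH(X,X')+\cH(X',X)=-\av{C_{\La\Si\Pi}\,B^\Pi\cdot\na(w'^\La w^\Si)}=0 .
\ee
Constant shifts of $w^a$ leave $\cH$ unchanged, on account of (\ref{top}) and $C_{abc}=0$.

Take a test field $Y=(0,w',v')$. We multiply (\ref{stokes}) by $\sg\,v'^i$, average it, and use $v'^iF^\La_{ij}=E'^\La_j-e'^\La_j$ and $v'\cdot W^I=w'^I-\mu'^I$. The pressure drops out and we find
\be
\cD(X,Y)=\av{\rho_\La e^\La\cdot v'-\sg N_{ij}v'^iv^j+E'^\La\cdot j_\La+\sg M_{IJ}\mu^Iw'^J}.
\ee
On the other hand, (\ref{charge}) multiplied by $w'^\La$ gives
\be
\av{E'^\La\cdot j_\La+\sg M_{IJ}\mu^Iw'^J}=\av{C_{\La\Si\Pi}w'^\La E^\Si\cdot B^\Pi-\rho_\La E'^\La\cdot v}.
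\ee
Combining the two relations, we see that the horizon equations imply
\be \label{weak}
\cD(X,Y)=\cH(X,Y)\qquad\text{for all test fields }Y .
\ee
Conversely, (\ref{weak}) with $v'=0$ is (\ref{charge}). The remaining part is then (\ref{stokes}), with $p$ supplied by the Hodge decomposition.

For a solution $X$ the difference $\cD(X,X')-\cH(X,X')$ depends on $X'$ only through $\bE'$. Evaluating it for $X'=(\bE',0,0)$ and comparing with (\ref{current}), we get
\be \label{key}
\bE'^a\cdot\bJ_a=\cD(X,X')-\cH(X,X')+C_{Iab}\,\bE'^a\cdot\big(\bE^b\times\av{W^I}\big)
\ee
for every $X'$. In particular, the choice $X'=X$ gives the Joule heat,
\be \label{joule}
\bE\cdot\sigma\cdot\bE=\cD(X,X).
\ee

Let us show that (\ref{weak}) has exactly one solution. Every triple decomposes uniquely as
\be \label{split}
X=\hat X+Y_c,\qquad \av{\sg M_{IJ}\hat\mu^J}=0,
\ee
where the only non-zero entries of $Y_c$ are the constants $w^I=c^I=(\Gamma^{-1})^{IJ}\av{\sg M_{JK}\mu^K}$. For $Y_c$ one has $v=e=0$ and $\mu=c$. Therefore
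\be \label{Dsplit}
\cD(X,X')=\cD(\hat X,\hat X')+c^I\Gamma_{IJ}c'^J .
\ee
We claim that $\cD(Y,Y)$ controls the squared $H^1$ norm of a test field. For a divergence free $v$,
\be
\av{2\sg\,\na_{(i}v_{j)}\na^{(i}v^{j)}}=\av{\sg\,(\na_iv_j\na^iv^j-R^{(\ga)}_{ij}v^iv^j)} .
\ee
If the first two terms of (\ref{D}) did not control $v$, this identity and the compactness of the embedding $H^1\subset L^2$ would produce a non-zero Killing vector with $v\cdot\p\phi^\alpha=0$, contrary to (iii). The third term then controls $\p_iw^\La=F^\La_{ij}v^j-e^\La_i$, and hence $\p_i\mu^I$, in $L^2$. The Poincar\'e inequality controls $w^a$ modulo constants, and also $\hat\mu^I$, whose constant part is fixed by (\ref{split}). Finally (\ref{Dsplit}) controls $c^I$.

Since $\cH$ is bounded and antisymmetric, $\cD-\cH$ is coercive on the test fields. The Lax-Milgram theorem gives a unique solution of (\ref{weak}) for every $\bE^a$, and the solution is smooth by elliptic regularity. Thus $\sigma$ is determined by the background fields on the horizon.

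The Onsager relations follow as well (compare \cite{dgglm}). Time reversal changes the signs of $F^\La_{ij}$, $W^I_i$ and $N_{ij}$. Accompanied by $v\to-v$, it preserves $\cD$ and changes the sign of $\cH$. Let $X'$ in (\ref{key}) be the solution of the reversed problem. The right hand side of (\ref{key}) then coincides with its reversed counterpart, in which $X$ and $X'$ are exchanged. Hence
\be \label{onsager}
\sigma^{ij}_{ab}[B,W,N]=\sigma^{ji}_{ba}[-B,-W,-N].
\ee

\subsection{The anomalous part of the conductivity}

The essential point is that the constant mode $Y_c$ decouples not only from $\cD$ but also from $\cH$. Indeed, by (\ref{top}), for an arbitrary triple $X$ we have
\be \label{pump}
\cH(X,Y_c)=c^IC_{I\Si\Pi}\av{E^\Si\cdot B^\Pi}=c^I\bP_I,\qquad \bP_I=C_{Iab}\,\bE^a\cdot\bB^b .
\ee
The rate $\bP_I$ at which the anomaly pumps the charge depends only on the applied fields. It is insensitive to the potentials, the flow and the geometry. By antisymmetry,
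\be \label{Hsplit}
\cH(X,X')=\cH(\hat X,\hat X')+c'^I\bP_I-c^I\bP'_I .
\ee
The equations (\ref{weak}) consequently separate into two independent problems,
\be \label{two}
\Gamma_{IJ}c^J=\bP_I,\qquad\qquad \cD(\hat X,\hat Y)=\cH(\hat X,\hat Y)\quad\text{for all }\hat Y .
\ee
Let $X$ and $X'$ be the solutions for $\bE$ and $\bE'$. We insert (\ref{Dsplit}) and (\ref{Hsplit}) into (\ref{key}). The terms with the constants add up to $c\,\Gamma c'-c'\bP+c\bP'=\bP'\,\Gamma^{-1}\bP$. This proves (\ref{main}), with
\be \label{shat}
\bE'\cdot\hat\sigma\cdot\bE=\cD(\hat X,\hat X')-\cH(\hat X,\hat X'),\qquad
\bE\cdot\hat\sigma\cdot\bE=\cD(\hat X,\hat X)\ge0 .
\ee
The second term of (\ref{main}) is antisymmetric. It extends the horizon formula for the anomalous Hall conductivity \cite{lls2} to inhomogeneous states.

Suppose now that $M$ is replaced by $\varepsilon M$, with the other horizon data fixed. The constraint in (\ref{split}) does not change, and our estimate of $\hat Y$ did not use the last term of (\ref{D}). The second problem in (\ref{two}) is thus coercive uniformly for $0\le\varepsilon\le1$, and $\hat\sigma$ remains bounded. We conclude that
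\be \label{slow}
\bE\cdot\sigma\cdot\bE=\frac1\varepsilon\,\bP_I(\Gamma^{-1})^{IJ}\bP_J+O(1),\qquad \varepsilon\to0 .
\ee
The structure found perturbatively in \cite{lds} therefore holds here at any magnetic field and any strength of the disorder.

\subsection{Bounds on the magnetoconductivity}

From (\ref{main}) and (\ref{shat}) it follows at once that
\be \label{bound}
\bE\cdot\sigma\cdot\bE\ \ge\ \bP_I(\Gamma^{-1})^{IJ}\bP_J .
\ee
Let $M\le m^2\,\mathbf 1$ on the horizon, as is the case for the St\"uckelberg model. Then $\Gamma\le m^2s/4\pi$, and the right hand side of (\ref{bound}) is at least $4\pi\sum_I\bP_I^2/(m^2s)$. For one magnetic field $B=|\bB^1|$ and a parallel electric field we obtain
\be \label{floor}
\sigma_\parallel\ \ge\ \frac{4\pi\,C^2B^2}{m^2\,s},\qquad C^2=\sum_IC_{I11}^2 .
\ee
Apart from the constants of the model, this bound involves only the applied field and the entropy density. By (\ref{slow}), with $M=m^2\mathbf 1$ and $m\to0$, the coefficient $4\pi$ cannot be improved.

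On a thermodynamically stable branch of solutions $s$ does not increase upon cooling, so the right hand side of (\ref{floor}) does not decrease. If $CB\ne0$ and the mass is bounded, no disorder of the type (i)-(iii) can make the system an insulator along the magnetic field.

The remainder has a lower bound of its own. Since $F^1_{ij}B^{1\,i}=0$, the flow does not contribute to $e^1\cdot B^1$, and $\av{e^1\cdot B^1}=\bE^1\cdot\bB^1$ by (\ref{top}). We keep only the third term of $\cD(\hat X,\hat X)$ and apply the Cauchy-Schwarz inequality to this average. The result is
\be \label{bound2}
\bE\cdot\sigma\cdot\bE\ \ge\ \frac{(\bE^1\cdot\bB^1)^2}{\av{\ga^{-1/2}(Z^{-1})^{11}\,\ga_{ij}B^{1\,i}B^{1\,j}}}+\bP_I(\Gamma^{-1})^{IJ}\bP_J .
\ee

For a neutral horizon, with $\rho_a=0$ and $W^I_i=0$, and for $M>0$, there is a complementary estimate. Let $P_I(x)=C_{Iab}\bE^a\cdot B^b(x)$. The current (\ref{current}) gives $\bE\cdot\sigma\cdot\bE=\av{\bE^a\cdot j_a+P_I\mu^I}$. By the Cauchy-Schwarz inequality, the square of this expression is at most $\cD(X,X)$ times the right hand side of (\ref{upper}) below. Having in mind (\ref{joule}), we get
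\be \label{upper}
\bE\cdot\sigma\cdot\bE\ \le\ \av{\sg\,Z_{ab}\ga^{ij}}\bE^a_i\bE^b_j+\av{\ga^{-1/2}P_I(M^{-1})^{IJ}P_J}.
\ee
For a homogeneous neutral horizon with diagonal $Z$, and a single electric field $\bE^1$ parallel to $\bB^1$, the bounds (\ref{bound2}) and (\ref{upper}) coincide. Both are therefore sharp.

\subsection{Relation between hydrodynamic and holographic parameters}

Let us specialize to the couplings (\ref{z2}), with parallel fields $B$ and $\tB$ and a diagonal $\Gamma$. The longitudinal components of the first term in (\ref{main}) are
\be \label{z2sigma}
\begin{gathered}
\sigma^{\rm an}_{11}=\frac{C_1^2B^2}{\Gamma_{55}}+\frac{C_3^2\tB^2}{\Gamma_{ZZ}},\qquad
\sigma^{\rm an}_{22}=\frac{C_2^2\tB^2}{\Gamma_{55}}+\frac{C_3^2B^2}{\Gamma_{ZZ}},\\
\sigma^{\rm an}_{12}=\sigma^{\rm an}_{21}=\Big(\frac{C_1C_2}{\Gamma_{55}}+\frac{C_3^2}{\Gamma_{ZZ}}\Big)B\tB .
\end{gathered}
\ee
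For $C_2=C_3=C_4$ they have the form of the zero density hydrodynamic results of \cite{rw}, taken at $\omega=0$ and without the terms proportional to $T^2$. The dictionary is
\be
\frac{1}{\tau_c}\frac{\p\rho}{\p\mu}\ \longleftrightarrow\ \av{\sg M_{55}},\qquad
\frac{1}{\tau_{c_d}}\frac{\p\rho_d}{\p\mu_d}\ \longleftrightarrow\ \av{\sg M_{ZZ}},
\ee
where the left hand sides are written in the notation of \cite{rw}. In the present model (\ref{z2sigma}) holds for any fields, densities, relaxation rates and disorder, with $\Gamma$ evaluated on the actual horizon. No energy relaxation is needed.

The formula (\ref{main}) also shows how the $\zz$ charge acts when $\tB=0$. For a general $\Gamma$ one has
\be
\sigma^{\rm an}_{11}=\frac{C_1^2B^2}{\Gamma_{55}-\Gamma_{5Z}^2/\Gamma_{ZZ}} .
\ee
At fixed $\Gamma_{55}$, the $\zz$ charge enhances this term if and only if its relaxation mixes with that of the chiral charge.

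\section{The limits}
\label{sec:limits}

\subsection{The probe limit with arbitrary disorder}

In the probe limit the metric and the scalars are a fixed, possibly disordered, background. Then $v=0$, and only (\ref{charge}) has to be solved. The arguments of section \ref{sec:transport} apply with all velocities set to zero, and (iii) is not required. The form $\cD$ reduces to
\be
\cD(X,X)=\av{\sg\,\big(Z_{\La\Si}\ga^{ij}E^\La_iE^\Si_j+M_{IJ}w^Iw^J\big)} .
\ee
Neither this form nor $\Gamma$ depends on the background gauge fields.

When these fields are switched off, $\cH=0$ and (\ref{weak}) is the condition for a minimum of $\cD$. The zero field conductivity $\sigma^{(0)}$ is thus given by $\bE\cdot\sigma^{(0)}\cdot\bE=\min\cD(X,X)$, the minimum being taken over all triples with the given $\bE$. At a non-zero field, $\hat X$ is one of these triples. Hence $\cD(\hat X,\hat X)\ge\bE\cdot\sigma^{(0)}\cdot\bE$, and
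\be \label{nmr}
\bE\cdot\big(\sigma-\sigma^{(0)}\big)\cdot\bE\ \ge\ \bP_I(\Gamma^{-1})^{IJ}\bP_J .
\ee
This holds whatever the profile of the magnetic field on the horizon, and in particular when that profile depends nonlinearly on $\bB$.

The inequality carries over to the resistivity. Take one conserved charge, and let $\sigma_s$ be the symmetric part of $\sigma$. For $J=\sigma E$ one has $J\cdot E=E\cdot\sigma_sE$, and the Cauchy-Schwarz inequality gives $J\cdot\sigma^{-1}J\le J\cdot\sigma_s^{-1}J$. By (\ref{nmr}), $\sigma_s\ge\sigma^{(0)}+\lambda\,\bB\otimes\bB$, with $\lambda=C_{I11}(\Gamma^{-1})^{IJ}C_{J11}$. Inverting this matrix and projecting it on the direction of $\bB$, we find for the longitudinal resistivity $\varrho_\parallel$
\be
\frac1{\varrho_\parallel(B)}\ \ge\ \frac1{\varrho_\parallel(0)}+\lambda B^2 .
\ee
For $\lambda>0$ the longitudinal magnetoresistance is therefore negative for every disorder profile and every $B\neq0$. The positive magnetoresistance at low fields, obtained in \cite{rw} after the substitution $\omega\to\omega+i/\tau$, has no counterpart in the probe limit of (\ref{action}).

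\subsection{Homogeneous black branes at finite density}

We restore the backreaction and consider a homogeneous horizon, with constant $\ga_{ij}={\rm diag}(\ga_{xx},\ga_{xx},\ga_{zz})$, $\rho_\La$, $Z$ and $M$, and with $N_{ij}=0$. The vectors $B^a$ and $W^I$ are constant and point along the $z$ axis. Momentum is relaxed by scalars linear in the coordinates \cite{aw}, for which $G_{\alpha\beta}\p_i\phi^\alpha\p_j\phi^\beta$ is constant and diagonal. We denote its $zz$ component by $k^2$. At finite density $W^I_z$ is sourced by the Chern-Simons term \cite{jlls}, so it has to be kept.

For $\bE^a$ along $z$ the equations are solved by constant $w^\La$ and $v^z$. Then $e^a=\bE^a$ and $e^I=0$. The relations (\ref{charge}) and (\ref{stokes}) become
\be
\sg\,M_{IJ}\mu^J=\bP_I,\qquad \sg\,k^2v^z=\rho_a\bE^a_z+\bP_IW^I_z=n_a\bE^a_z .
\ee
In the last step we used (\ref{K}), which gives $n_a=\rho_a+C_{Iab}W^I_zB^b$ for the boundary charge density. The current (\ref{current}), with $w^I=\mu^I+v^zW^I_z$, is $\bJ^z_a=j^z_a+n_av^z+C_{Iab}\mu^IB^b$. Consequently,
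\be \label{hom}
\sigma^{zz}_{ab}=\frac{\ga_{xx}}{\sqrt{\ga_{zz}}}\,Z_{ab}+\frac{4\pi}{s}\,\frac{n_an_b}{k^2}
+\frac{4\pi}{s}\,C_{Iac}B^c\,(M^{-1})^{IJ}\,C_{Jbd}B^d .
\ee
All the cross terms between the flow and the anomaly are absorbed in the replacement of the horizon charge $\rho_a$ by the total charge $n_a$.

For $B^a=0$ this is the known result for linear axions \cite{aw,dg14}. For $n_a=0$ on the AdS-Schwarzschild black brane, with $Z=1$, $C=8\alpha$ and $M=2q^2\phi_0^2$, it gives $\pi T+32\alpha^2B^2/(\pi^3T^3q^2\phi_0^2)$. This is precisely the conductivity found in \cite{jlls}, which checks the signs and the normalizations.

\subsection{Strong magnetic fields}

As the last example we take ${\cal V}=-12$, $Z=\mathbf 1$, $M=m^2\mathbf 1$ and no scalars. The neutral state with parallel magnetic fields is then the magnetic brane of \cite{dk}, with $W^I=0$. The condition (iii) fails here. However, by (\ref{joule}) two solutions of the horizon equations can differ only by a uniform flow along $z$, which carries no current. Thus (\ref{hom}) holds without its second term.

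We write the metric as
\be
ds^2=d\xi^2-e^{2f_0}dt^2+e^{2f_1}(dx^2+dy^2)+e^{2f_3}dz^2 ,
\ee
with the horizon at $\xi=0$, where $e^{f_0}\simeq2\pi T\xi$. The differences of the functions $f_0,f_1,f_3$ vanish at infinity. Let $B^2=\sum_a(B^a)^2$ and $u=B^2e^{-4f_1}$, and let $h$ be the multiple of $e^{f_0+2f_1+f_3}$ with $h'(0)=1$. The Einstein equations imply
\be \label{ode}
\frac{(hf_0')'}{h}=\frac{(hf_3')'}{h}=4+\frac u6,\qquad \frac{(hf_1')'}{h}=4-\frac u3,\qquad \frac{h''}{h}=16-\frac u3 .
\ee
In terms of $u_H=u(0)$ the conductivity is
\be \label{brane}
\sigma^{zz}_{ab}=\frac{B}{\sqrt{\ga_{zz}}}\Big(\frac{\delta_{ab}}{\sqrt{u_H}}+\frac{\sqrt{u_H}}{m^2}\,Q_{ab}\Big),\qquad
Q_{ab}=\frac1{B^2}\sum_IC_{Iac}B^c\,C_{Ibd}B^d .
\ee

If $u_H\ge12$, then $f_1$ never increases, which contradicts the AdS$_5$ asymptotics. Hence $u_H<12$, and $u$ decreases with $\xi$. Since $12\le h''/h\le16$, the Sturm comparison theorem gives
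\be \label{sturm}
\sqrt{12}\,\coth\big(\sqrt{12}\,\xi\big)\le\frac{h'}{h}\le4\coth4\xi .
\ee
From (\ref{ode}) one has $(f_0-f_3)'=1/h$ and $\big(h(f_3-f_1)'\big)'=hu/2$. Integration yields
\be \label{ints}
\sqrt{\ga_{zz}}=2\pi T\lim_{\xi\to0}\,\xi\exp\int_\xi^\infty\frac{d\xi'}{h},\qquad
\ln\frac{\ga_{xx}}{\ga_{zz}}=\int_0^\infty\frac{d\xi}{h}\int_0^\xi hu\,d\xi' .
\ee
For $h=\sinh(\nu\xi)/\nu$ the first expression equals $4\pi T/\nu$. Therefore
\be
\pi T\le\sqrt{\ga_{zz}}\le\frac{2\pi T}{\sqrt3},\qquad \ga_{xx}\ge\ga_{zz} .
\ee
Inserting these estimates and $u_H<12$ into the first term of (\ref{brane}), which equals $\ga_{xx}/\sqrt{\ga_{zz}}$, we find at every field
\be
\sigma^{zz}\ \ge\ \max\Big(\pi T,\ \frac{B}{4\pi T}\Big)\,\mathbf 1 .
\ee
As $\pi T$ is the value at $B=0$, the magnetoconductivity is non-negative also with the backreaction.

It remains to take the limit $B/T^2\to\infty$. The equation for $f_1$, combined with (\ref{sturm}), gives
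\be \label{f1}
\Big(1-\frac{u_H}{12}\Big)\tanh2\xi\ \le\ f_1'\ \le\ \frac{12-u}{3\sqrt{12}} .
\ee
Moreover, (\ref{sturm}) and (\ref{ints}) give $\ln(\ga_{xx}/\ga_{zz})\le12^{-1/2}\int_0^\infty u\,d\xi$. If $u_H$ stays away from $12$, the left inequality in (\ref{f1}) makes $u$ decay exponentially at a uniform rate. Then $B=\sqrt{u_H}\,\ga_{xx}$ is bounded by a constant times $T^2$. Hence $B/T^2\to\infty$ forces $u_H\to12$.

The right inequality in (\ref{f1}) implies $12-u\le(12-u_H)\,e^{16\xi/\sqrt{12}}$. Thus $h\to\sinh(\sqrt{12}\,\xi)/\sqrt{12}$ on bounded intervals. The difference between the values of $1/h$ for the two comparison functions is integrable, so $\sqrt{\ga_{zz}}\to2\pi T/\sqrt3$ by dominated convergence. Finally, (\ref{brane}) gives
\be \label{strong}
\sigma^{zz}_{ab}=\frac{B}{4\pi T}\Big(\delta_{ab}+\frac{12}{m^2}\,Q_{ab}+o(1)\Big),\qquad \frac{B}{T^2}\to\infty .
\ee
A linear growth at strong fields was found in \cite{sy} for the model with a charged scalar, and in \cite{llm} without the anomaly. The formula (\ref{strong}) provides the exact slope for the St\"uckelberg model. For the couplings (\ref{z2}) one has $Q_{11}=(C_1^2(B^1)^2+C_3^2(B^2)^2)/\sum_a(B^a)^2$, where $B^1$ and $B^2$ stand for the Maxwell and the auxiliary magnetic field.

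\section{Summary and conclusions}
\label{sec:summary}

We have studied the DC magnetotransport of holographic Weyl semimetals with chiral and $\zz$ anomalies, without expanding in the magnetic fields, the densities, the relaxation rates or the disorder. The conductivity matrix is determined by the horizon equations (\ref{inc})-(\ref{charge}). They have a unique solution, and the resulting matrix has a non-negative symmetric part and obeys the Onsager relations.

The average rate at which the anomaly pumps the charges is fixed by the applied fields alone. For this reason the uniform chemical potentials of the anomalous charges decouple from the rest of the problem, which leads to the exact formula (\ref{main}). The phenomenological relaxation times of \cite{rw} are replaced in it by the horizon average of the mass matrix. The formula implies the bound (\ref{floor}), which excludes an insulator along the magnetic field when the mass is bounded. In the probe limit it implies a negative longitudinal magnetoresistance for arbitrary disorder. For homogeneous states we obtained the explicit matrices (\ref{hom}) and (\ref{strong}).

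Our results concern the zero frequency response, and they assume the steady state described in section \ref{sec:model}. We have not included thermal gradients, the mixed gravitational anomaly or vortex lines of a charged scalar. When both the backreaction and the disorder are present, the horizon itself changes with the magnetic field. The bounds (\ref{bound})-(\ref{bound2}) remain valid in that case, but they do not fix the sign of the magnetoresistance at weak fields.

\begin{thebibliography}{99}

\bibitem{adler} S.L. Adler, Phys. Rev. {\bf 177} (1969) 2426.
\bibitem{bj} J.S. Bell and R. Jackiw, Nuovo Cim. A {\bf 60} (1969) 47.
\bibitem{nn} H.B. Nielsen and M. Ninomiya, Phys. Lett. B {\bf 130} (1983) 389.
\bibitem{ss} D.T. Son and B.Z. Spivak, Phys. Rev. B {\bf 88} (2013) 104412.
\bibitem{xiong} J. Xiong et al., Science {\bf 350} (2015) 413.
\bibitem{li} Q. Li et al., Nature Phys. {\bf 12} (2016) 550.
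\bibitem{bk} A.A. Burkov and Y.B. Kim, {\it $\zz$ and chiral anomalies in topological Dirac semimetals}, arXiv:1606.08446.
\bibitem{lls} K. Landsteiner, Y. Liu and Y.-W. Sun, {\it Negative magnetoresistivity in chiral fluids and holography}, arXiv:1410.6399.
\bibitem{rw} M. Rogatko and K.I. Wysoki\'nski, {\it Magnetotransport of Weyl semimetals with $\zz$ topological charge and chiral anomaly}, arXiv:1810.07521.
\bibitem{abbasi} N. Abbasi et al., {\it Magneto-transport in an anomalous fluid with weakly broken symmetries, in weak and strong regime}, arXiv:1812.11310.
\bibitem{amoretti2} A. Amoretti et al., {\it Relaxation terms for anomalous hydrodynamic transport in Weyl semimetals from kinetic theory}, arXiv:2309.05692.
\bibitem{amoretti1} A. Amoretti et al., {\it Leading order magnetic field dependence of conductivities in anomalous hydrodynamics}, arXiv:2212.09761.
\bibitem{ammon} M. Ammon et al., {\it Chiral hydrodynamics in strong external magnetic fields}, arXiv:2012.09183.
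\bibitem{jlm} A. Jimenez-Alba, K. Landsteiner and L. Melgar, {\it Anomalous magnetoresponse and the St\"uckelberg axion in holography}, arXiv:1407.8162.
\bibitem{jlls} A. Jimenez-Alba, K. Landsteiner, Y. Liu and Y.-W. Sun, {\it Anomalous magnetoconductivity and relaxation times in holography}, arXiv:1504.06566.
\bibitem{sy} Y.-W. Sun and Q. Yang, {\it Negative magnetoresistivity in holography}, arXiv:1603.02624.
\bibitem{lt} M. Lublinsky and H. Tzarfati, {\it Chiral plasma under strong magnetic fields: a holographic analysis of transport phenomena}, arXiv:2606.10689.
\bibitem{nt} S. Nakamura and K. Tanaka, {\it A consistent holographic analysis of anomaly-induced charge transport in the D3/D7 model}, arXiv:2602.21769.
\bibitem{jlsz} X. Ji, Y. Liu, Y.-W. Sun and Y.-L. Zhang, {\it A Weyl-$\zz$ semimetal from holography}, arXiv:2109.05993.
\bibitem{lds} A. Lucas, R.A. Davison and S. Sachdev, {\it Hydrodynamic theory of thermoelectric transport and negative magnetoresistance in Weyl semimetals}, arXiv:1604.08598.
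\bibitem{dg} A. Donos and J.P. Gauntlett, {\it Navier-Stokes equations on black hole horizons and DC thermoelectric conductivity}, arXiv:1506.01360.
\bibitem{bdg} E. Banks, A. Donos and J.P. Gauntlett, {\it Thermoelectric DC conductivities and Stokes flows on black hole horizons}, arXiv:1507.00234.
\bibitem{dggm} A. Donos, J.P. Gauntlett, T. Griffin and L. Melgar, {\it DC conductivity of magnetised holographic matter}, arXiv:1511.00713.
\bibitem{dgglm} A. Donos, J.P. Gauntlett, T. Griffin, N. Lohitsiri and L. Melgar, {\it Holographic DC conductivity and Onsager relations}, arXiv:1704.05141.
\bibitem{lucas} A. Lucas, {\it Hydrodynamic transport in strongly coupled disordered quantum field theories}, arXiv:1506.02662.
\bibitem{glss} S. Grozdanov, A. Lucas, S. Sachdev and K. Schalm, {\it Absence of disorder-driven metal-insulator transitions in simple holographic models}, arXiv:1507.00003.
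\bibitem{damour} T. Damour, {\it Surface effects in black hole physics}, in Proceedings of the Second Marcel Grossmann Meeting on General Relativity, North-Holland (1982).
\bibitem{gj} E. Gourgoulhon and J.L. Jaramillo, {\it A 3+1 perspective on null hypersurfaces and isolated horizons}, Phys. Rept. {\bf 423} (2006) 159.
\bibitem{lls2} K. Landsteiner, Y. Liu and Y.-W. Sun, {\it Quantum phase transition between a topological and a trivial semimetal from holography}, arXiv:1511.05505.
\bibitem{aw} T. Andrade and B. Withers, {\it A simple holographic model of momentum relaxation}, arXiv:1311.5157.
\bibitem{dg14} A. Donos and J.P. Gauntlett, {\it Thermoelectric DC conductivities from black hole horizons}, arXiv:1406.4742.
\bibitem{dk} E. D'Hoker and P. Kraus, {\it Magnetic brane solutions in AdS}, arXiv:0908.3875.
\bibitem{llm} W. Li, S. Lin and J. Mei, {\it Conductivities of magnetic quark-gluon plasma at strong coupling}, arXiv:1809.02178.

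\end{thebibliography}

\end{document}
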